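\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{slashed}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\slashed{D}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The conformal third power of the Dirac operator]
{On the Conformal Third Power of the Dirac Operator and the $Q$-Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a Lichnerowicz formula for the conformal third power of the Dirac operator on an arbitrary closed {\it Spin}-manifold of positive scalar curvature. Its curvature term contains Branson's $Q$-curvature. We deduce sharp analogues of the eigenvalue inequalities of Friedrich, Hijazi and B\"ar, with the Paneitz operator in place of the Yamabe operator and with equality exactly for real Killing spinors. In dimensions at least four, it follows that an Einstein metric with a real Killing spinor minimizes the first volume-normalized eigenvalue in its conformal class.
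\end{abstract}

\maketitle

\section{Introduction}

The Dirac operator $\D$ is the first member of a sequence of conformally covariant operators $\DD_{2N+1}$ with leading part $\D^{2N+1}$, cf.~\cite{HS,GMP,Fischmann}. They are the spinorial counterparts of the Yamabe operator, the Paneitz operator and the higher GJMS operators.

For $N=0$, a classical chain of results ties the spectrum to the curvature. Positive scalar curvature excludes harmonic spinors \cite{Lichnerowicz}, and Friedrich \cite{Friedrich} turned this into a sharp eigenvalue bound. Hijazi \cite{Hijazi} replaced the minimum of the scalar curvature in that bound by the lowest eigenvalue of the Yamabe operator. On surfaces, B\"ar \cite{Baer} obtained a bound in terms of the area and the Euler characteristic. Equality holds for real Killing spinors. These inequalities are the basis of the conformal spectral theory of $\D$ and of the sharp criteria for zero modes in \cite{FL}.

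Much less is known for $N\geq1$. Fischmann, Krattenthaler and Somberg \cite{FKS} showed that, for an Einstein metric, $\DD_{2N+1}$ is a product of shifted Dirac operators. Its spectrum is then determined by that of $\D$. This description is lost as soon as the metric is changed, even conformally. Maalaoui \cite{Maalaoui} posed the problem of minimizing the first eigenvalue of conformal powers, including fractional ones, in a conformal class. He gave a non-explicit positive lower bound, and energy identities which involve fractional $Q$-curvatures for orders less than one. To our knowledge, no analogue of the above chain of results was known for a higher conformal power on general manifolds.

In this article we establish the whole chain for $\DD_3$, with no Einstein or conformal flatness assumption. Let $(M,h)$ be a closed {\it Spin}-manifold of dimension $n\geq3$ whose conformal class contains a metric of positive scalar curvature and positive $Q$-curvature. We prove that every eigenvalue $\lambda$ of $\DD_3$ satisfies
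\begin{equation}\label{eq:intro}
  \lambda^4\geq\frac{n(n^2-4)}{8}\,q^3,
\end{equation}
with equality if and only if its eigenspinors are real Killing spinors. For $n=4$, the number $q>0$ is the mean value of the $Q$-curvature. For $n\neq4$, it is $\frac2{n-4}$ times the principal eigenvalue of the Paneitz operator. In all cases $q\geq\min Q$. On a four-manifold of positive Yamabe invariant, the inequality takes the form
\begin{equation*}
  \lambda^4\Vol(M,h)^3\geq6\Big(8\pi^2\chi(M)-\tfrac14\int_M|W|^2\Big)^3 .
\end{equation*}
This is the analogue of B\"ar's inequality. For $\D$ itself, a bound by the total $Q$-curvature of a four-manifold is due to G.~Wang \cite{Wang}.

The main new ingredient is a pair of integral identities. They are obtained by pairing $\DD_3\psi$ with the quotient of $\D\psi$ by the scalar curvature, and they express two weighted energies as sums of squares. The remaining ingredients are borrowed. We use the twistor form of Friedrich's argument, and we follow Hijazi in choosing the conformal metric by means of a scalar eigenfunction. The positivity properties of that metric come from the continuity argument of Gursky and Malchiodi \cite{GM}. One integration by parts uses the contracted Bianchi identity in the manner of Obata's theorem and of its extension to the $Q$-curvature by V\'etois \cite{Vetois}. The identities are specific to order three, and we prove nothing about $N\geq2$.

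\vspace{5pt}
We proceed as follows. Section~\ref{Conventions} fixes the notation. In Section~\ref{Formulas}, we derive the Lichnerowicz formula, cf.~Proposition~\ref{Lichnerowicz}, and from it a sharp weighted inequality, cf.~Theorem~\ref{Weighted}. Section~\ref{Paneitz} constructs the conformal metric to which this inequality is applied. The main result, Theorem~\ref{Main}, is proved in Section~\ref{Eigenvalues}. The last section draws conformally invariant consequences, in particular for four-manifolds and for the conformal classes of Einstein metrics.


\section{Riemannian {\it Spin}-geometry, $Q$-curvature, and conformal covariance}\label{Conventions}

This section collects our conventions and the standard formulas that we need.

Throughout, $(M,h)$ is a closed connected Riemannian {\it Spin}-manifold of dimension $n\geq3$, and $\{e_i\}_{i=1}^n$ is a local orthonormal frame. We abbreviate $\nabla_i:=\nabla_{e_i}$ and $\Delta:=\dv\grad$. Integrals are taken over $M$ with respect to the Riemannian measure. With $\tau$ the scalar curvature, we set
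\begin{equation*}
  J:=\tfrac{\tau}{2(n-1)},\qquad P:=\tfrac1{n-2}(Ric-Jh),\qquad E:=P-\tfrac Jnh .
\end{equation*}
The Schouten tensor $P$ and its trace-free part $E$ are regarded as symmetric endomorphisms. The contracted Bianchi identity says that
\begin{equation}\label{eq:Bianchi}
  \dv P=\grad J,\qquad \dv E=\tfrac{n-1}{n}\grad J .
\end{equation}

Clifford multiplication on the spinor bundle $S(M,h)$ satisfies $X\cdot X\cdot\psi=-|X|^2\psi$. It is skew-symmetric for the real part $\langle\cdot,\cdot\rangle$ of the Hermitian product. All spinor fields are smooth. For spinor-valued one-forms $A,B$ we write $A_i:=A(e_i)$ and $\langle A,B\rangle:=\sum_i\langle A_i,B_i\rangle$. A vector field $Z$ and a symmetric endomorphism $L$ define such one-forms by
\begin{equation*}
  (Z\otimes\psi)_i:=h(Z,e_i)\psi,\qquad (L\cdot\psi)_i:=L(e_i)\cdot\psi .
\end{equation*}
Note that $|L\cdot\psi|=|L||\psi|$, and that $\sum_ie_i\cdot L(e_i)$ and $\sum_iL(e_i)\cdot e_i$ both act on spinors as $-\tr L$.

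The Dirac operator $\D=\sum_ie_i\cdot\nabla_i$ obeys the Schr\"odinger--Lichnerowicz formula
\begin{equation}\label{eq:SL}
  \D^2=\nabla^*\nabla+\tfrac{n-1}2J .
\end{equation}
The twistor part $T_i:=\nabla_i\psi+\frac1ne_i\cdot\D\psi$ of $\nabla\psi$ has $|T|^2=|\nabla\psi|^2-\frac1n|\D\psi|^2$. Hence
\begin{equation}\label{eq:Friedrich}
  \int|\D\psi|^2=\int\Big(\tfrac n{n-1}|T|^2+\tfrac n2J|\psi|^2\Big).
\end{equation}
A real Killing spinor is a non-zero solution of $\nabla_X\psi=aX\cdot\psi$ with $a\in\R\setminus\{0\}$. Its existence forces $h$ to be Einstein with $J=2na^2$.

The conformal third power of the Dirac operator is
\begin{equation}\label{eq:D3}
  \DD_3\psi=\D^3\psi-2\sum_iP(e_i)\cdot\nabla_i\psi-\grad J\cdot\psi ,
\end{equation}
cf.~\cite{GMP,Fischmann}. It is elliptic, and it is formally self-adjoint by \eqref{eq:Bianchi}. Let $\widehat h=e^{2\sigma}h$, and let $\psi\mapsto\widehat\psi$ be the usual isometric identification of the spinor bundles. Then
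\begin{equation}\label{eq:Cov}
  \widehat{\DD}_3\big(e^{\frac{3-n}2\sigma}\widehat\psi\,\big)=e^{-\frac{3+n}2\sigma}\widehat{\DD_3\psi}.
\end{equation}

Branson's $Q$-curvature and the Paneitz operator \cite{Branson} are
\begin{align}
  Q&:=-\Delta J+\tfrac n2J^2-2|P|^2=-\Delta J+\tfrac{n^2-4}{2n}J^2-2|E|^2,\label{eq:Q}\\
  P_4w&:=\Delta^2w-\dv\big((n-2)J\grad w-4P(\grad w)\big)+\tfrac{n-4}2Qw.\notag
\end{align}
The operator $P_4$ is elliptic, formally self-adjoint and conformally covariant. It governs the conformal change of $Q$:
\begin{equation}\label{eq:QTrafo}
  \widehat Q\,e^{4\sigma}=
  \begin{cases}
    \frac2{n-4}\,w^{-1}P_4w\quad\text{with } w=e^{\frac{n-4}2\sigma}, & \text{if } n\neq4,\\[2pt]
    P_4\sigma+Q, & \text{if } n=4.
  \end{cases}
\end{equation}

Finally, we put
\begin{equation*}
  c_n:=\frac{n(n^2-4)}8 .
\end{equation*}
If $h$ is Einstein with $Ric=(n-1)\kappa^2h$, $\kappa>0$, then
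\begin{equation}\label{eq:Einstein}
  J=\tfrac n2\kappa^2,\qquad Q=c_n\kappa^4,\qquad \DD_3=\D(\D^2-\kappa^2).
\end{equation}
The last equation is the case $N=1$ of the product formula of \cite{FKS}. A real Killing spinor satisfies $\D\psi=\pm\frac n2\kappa\psi$, and so $\DD_3\psi=\pm c_n\kappa^3\psi$.


\section{Lichnerowicz formulas for the conformal third power}\label{Formulas}

In this section we assume that $J>0$. Given a spinor field $\psi$, we define
\begin{equation*}
  \eta:=J^{-1}\D\psi,\qquad A_i:=\nabla_i\eta+\tfrac12e_i\cdot\psi,\qquad B_i:=\nabla_i\psi+P(e_i)\cdot\eta .
\end{equation*}
Up to normalization, $A$ and $B$ are the two components of the spin tractor derivative of the pair $(\eta,\psi)$, cf.~\cite{Fischmann}. Since $J\eta=\D\psi$, we have
\begin{equation}\label{eq:BT}
  B=T+E\cdot\eta .
\end{equation}

\begin{prop}\label{Lichnerowicz}
Let $J>0$. Then every spinor field $\psi$ satisfies
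\begin{multline}\label{eq:Lichnerowicz}
  \int\langle\DD_3\psi,\eta\rangle
  =\int\Big(J|A|^2+|B|^2+\tfrac12Q|\eta|^2\Big)\\
  +\tfrac{n-2}4\int\Big(J|\psi|^2+|\D\psi|^2\Big).
\end{multline}
\end{prop}
\begin{proof}
We treat the three terms of \eqref{eq:D3} in turn. Since $\D^3\psi=\D^2(J\eta)$, Equation~\eqref{eq:SL} gives
\begin{align*}
  \int\langle\D^3\psi,\eta\rangle
  &=\int\Big(\langle\nabla(J\eta),\nabla\eta\rangle+\tfrac{n-1}2J^2|\eta|^2\Big)\\
  &=\int\Big(J|\nabla\eta|^2-\tfrac12(\Delta J)|\eta|^2+\tfrac{n-1}2J^2|\eta|^2\Big).
\end{align*}
For the second term, skew-symmetry of Clifford multiplication yields
\begin{equation*}
  -2\sum_i\langle P(e_i)\cdot\nabla_i\psi,\eta\rangle=2\langle\nabla\psi,P\cdot\eta\rangle
  =|B|^2-|\nabla\psi|^2-|P|^2|\eta|^2 .
\end{equation*}
Applying \eqref{eq:SL} to $\psi$, we see that the integral of this expression is
\begin{equation*}
  \int\Big(|B|^2-J^2|\eta|^2+\tfrac{n-1}2J|\psi|^2-|P|^2|\eta|^2\Big).
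\end{equation*}
For the third term we use $\grad J\cdot\psi=\D(J\psi)-J^2\eta$ and obtain
\begin{equation*}
  -\int\langle\grad J\cdot\psi,\eta\rangle=\int\Big(J^2|\eta|^2-J\langle\psi,\D\eta\rangle\Big).
\end{equation*}
We add the three contributions and substitute
\begin{equation*}
  |\nabla\eta|^2-\langle\psi,\D\eta\rangle=|A|^2-\tfrac n4|\psi|^2 .
\end{equation*}
The result is
\begin{equation*}
  \int\Big(J|A|^2+|B|^2+\tfrac{n-2}4J|\psi|^2
  +\big(-\tfrac12\Delta J+\tfrac{n-1}2J^2-|P|^2\big)|\eta|^2\Big).
\end{equation*}
By \eqref{eq:Q}, the coefficient of $|\eta|^2$ equals $\frac12Q+\frac{n-2}4J^2$. This proves \eqref{eq:Lichnerowicz}.
\end{proof}

\begin{cor}\label{Vanishing}
If $J>0$ and $Q\geq-\frac{n-2}2J^2$, then $\DD_3$ is invertible.
\end{cor}
\begin{proof}
Under these assumptions the right-hand side of \eqref{eq:Lichnerowicz} is at least $\frac{n-2}4\int J|\psi|^2$. Hence $\ker\DD_3=0$.
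\end{proof}

\begin{rem}
Neither assumption can be omitted. Let $S^2\times S^1$ carry the product metric, with $S^2$ the unit sphere, and the {\it Spin}-structure for which $S^1$ has parallel spinors. Here $J=\frac12$ and $Q=-\frac98$. A Killing spinor of $S^2$, extended constantly, has $\D\psi=\psi$ and $2\sum_iP(e_i)\cdot\nabla_i\psi=\psi$. So it lies in $\ker\DD_3$.

On the other hand, a smooth sextic surface in $\C P^3$ is {\it Spin}, has non-zero $\widehat A$-genus, and carries a K\"ahler--Einstein metric with $J<0$. For this metric $Q=\frac32J^2>0$, while $\DD_3=\D(\D^2-\frac J2)$ annihilates the harmonic spinors.
\end{rem}

Combined with \eqref{eq:Friedrich}, Proposition~\ref{Lichnerowicz} controls $\int J|\psi|^2$. To obtain an estimate in terms of $Q$ alone, we also need to control $\int J^{-1}Q|\psi|^2$. The next lemma deals with the derivatives of $J$ in that integral.

\begin{lem}\label{Obata}
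Let $J>0$ and $Z:=\grad\log J$. Then
\begin{multline*}
  -\int\frac{\Delta J}J|\psi|^2
  =\int\Big(2\langle T,Z\otimes\psi\rangle-|Z\otimes\psi|^2\Big)\\
  -\tfrac2{n-1}\int\Big(\langle A,E\cdot\psi\rangle-\langle T,E\cdot\eta\rangle\Big).
\end{multline*}
\end{lem}
\begin{proof}
Integration by parts and $\nabla_i\psi=T_i-\frac Jne_i\cdot\eta$ show that
\begin{align*}
  -\int\frac{\Delta J}J|\psi|^2
  &=\int\Big(h(Z,\grad|\psi|^2)-|Z|^2|\psi|^2\Big)\\
  &=\int\Big(2\langle T,Z\otimes\psi\rangle-\tfrac2n\langle\grad J\cdot\eta,\psi\rangle-|Z\otimes\psi|^2\Big).
\end{align*}
By \eqref{eq:Bianchi}, the vector field $\sum_i\langle E(e_i)\cdot\eta,\psi\rangle e_i$ has divergence
\begin{equation*}
  \tfrac{n-1}n\langle\grad J\cdot\eta,\psi\rangle-\langle\nabla\eta,E\cdot\psi\rangle+\langle\nabla\psi,E\cdot\eta\rangle .
\end{equation*}
As $E$ is trace-free, $E\cdot\psi$ and $E\cdot\eta$ are orthogonal to every one-form of the type $X\mapsto X\cdot\varphi$. We may therefore replace $\nabla\eta$ by $A$ and $\nabla\psi$ by $T$. The divergence theorem gives
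\begin{equation*}
  \int\langle\grad J\cdot\eta,\psi\rangle=\tfrac n{n-1}\int\Big(\langle A,E\cdot\psi\rangle-\langle T,E\cdot\eta\rangle\Big),
\end{equation*}
and the claim follows.
\end{proof}

\begin{prop}\label{Squares}
Let $J>0$ and $Q>0$. Then every spinor field $\psi$ satisfies
\begin{multline}\label{eq:First}
  \int\Big(\frac{|\DD_3\psi|^2}Q-\tfrac{n^2-4}4J|\psi|^2\Big)\\
  =\int\Big(\frac{|\DD_3\psi-Q\eta|^2}Q+2J|A|^2+2|B|^2+\tfrac{n(n-2)}{2(n-1)}|T|^2\Big)
\end{multline}
and
\begin{equation}\label{eq:Second}
\begin{split}
  \int\Big(&\frac{|\DD_3\psi|^2}Q-\frac n2\frac QJ|\psi|^2\Big)\\
  &=\int\Big(\frac{|\DD_3\psi-Q\eta|^2}Q+2J\Big|A+\frac{n}{4(n-1)J}E\cdot\psi\Big|^2\Big)\\
  &\quad+\int\Big(\tfrac n2|T-Z\otimes\psi|^2+\tfrac{3n-4}{2(n-1)}|B|^2\Big)\\
  &\quad+\int|E|^2\Big(\big(n-\tfrac{n^2}{8(n-1)^2}\big)\frac{|\psi|^2}J+\tfrac n{2(n-1)}|\eta|^2\Big).
\end{split}
\end{equation}
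All terms on the right-hand sides are non-negative.
\end{prop}
\begin{proof}
We have
\begin{equation*}
  \frac{|\DD_3\psi|^2}Q=\frac{|\DD_3\psi-Q\eta|^2}Q+2\langle\DD_3\psi,\eta\rangle-Q|\eta|^2 .
\end{equation*}
We integrate, insert \eqref{eq:Lichnerowicz}, and eliminate $\int|\D\psi|^2$ by \eqref{eq:Friedrich}. The terms $Q|\eta|^2$ cancel, and the coefficient of $J|\psi|^2$ is $\frac{n-2}2(1+\frac n2)=\frac{n^2-4}4$. This is \eqref{eq:First}.

Next, \eqref{eq:Q} and Lemma~\ref{Obata} give
\begin{align*}
  \int\Big(\tfrac{n^2-4}4J-\frac n2\frac QJ\Big)|\psi|^2
  &=\int\Big(n\frac{|E|^2}J+\frac n2\frac{\Delta J}J\Big)|\psi|^2\\
  &=\int\Big(n\frac{|E\cdot\psi|^2}J-n\langle T,Z\otimes\psi\rangle+\tfrac n2|Z\otimes\psi|^2\Big)\\
  &\quad+\tfrac n{n-1}\int\Big(\langle A,E\cdot\psi\rangle-\langle T,E\cdot\eta\rangle\Big).
\end{align*}
We add this to \eqref{eq:First}. By \eqref{eq:BT},
\begin{equation*}
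  -\tfrac n{n-1}\langle T,E\cdot\eta\rangle=\tfrac n{2(n-1)}\big(|T|^2+|E\cdot\eta|^2-|B|^2\big).
\end{equation*}
So the total coefficient of $|B|^2$ is $\frac{3n-4}{2(n-1)}$, and that of $|T|^2$ is
\begin{equation*}
  \tfrac{n(n-2)}{2(n-1)}+\tfrac n{2(n-1)}=\tfrac n2 .
\end{equation*}
The terms in $T$ and $Z\otimes\psi$ thus combine to $\frac n2|T-Z\otimes\psi|^2$. The terms in $A$ and $E\cdot\psi$ are
\begin{multline*}
  2J|A|^2+\tfrac n{n-1}\langle A,E\cdot\psi\rangle+n\frac{|E\cdot\psi|^2}J\\
  =2J\Big|A+\frac{n}{4(n-1)J}E\cdot\psi\Big|^2+\big(n-\tfrac{n^2}{8(n-1)^2}\big)\frac{|E\cdot\psi|^2}J .
\end{multline*}
This proves \eqref{eq:Second}. The last coefficient is positive because $n<8(n-1)^2$.
\end{proof}

Taking the mean of the two identities eliminates the scalar curvature.

\begin{theorem}\label{Weighted}
Let $(M,h)$ be a closed connected {\it Spin}-manifold of dimension $n\geq3$ with $J>0$ and $Q>0$. Then every spinor field $\psi$ satisfies
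\begin{equation}\label{eq:Weighted}
  \int\frac{|\DD_3\psi|^2}Q\geq\sqrt{c_n}\int\sqrt Q\,|\psi|^2 .
\end{equation}
If equality holds for some $\psi\not\equiv0$, then $h$ is Einstein and admits a real Killing spinor. In that case
\begin{equation}\label{eq:Equality}
  \DD_3\psi=Q\eta,\qquad \nabla_X\psi=-\tfrac JnX\cdot\eta\quad\text{for all }X\in TM.
\end{equation}
\end{theorem}
\begin{proof}
By Proposition~\ref{Squares},
\begin{equation*}
  \int\frac{|\DD_3\psi|^2}Q\geq\int\Big(\tfrac{n^2-4}8J+\frac n4\frac QJ\Big)|\psi|^2 .
\end{equation*}
The inequality between the arithmetic and the geometric mean shows that the factor in parentheses is at least $\sqrt{c_nQ}$. This gives \eqref{eq:Weighted}.

Suppose that equality holds. Then the right-hand sides of \eqref{eq:First} and \eqref{eq:Second} both vanish. Hence $\DD_3\psi=Q\eta$, $A=B=0$, and $|E|^2(|\psi|^2+|\eta|^2)=0$. The equations $A=B=0$ say that $(\eta,\psi)$ is parallel for a linear connection on $S(M,h)\oplus S(M,h)$. Since $\psi\not\equiv0$, this pair vanishes nowhere. Therefore $E=0$, and $J$ is constant by \eqref{eq:Bianchi}. Now $B=0$ is the second equation in \eqref{eq:Equality}. With $\kappa:=\sqrt{2J/n}$, it combines with $A=0$ to give
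\begin{equation*}
  \nabla_X(\psi\pm\kappa\eta)=\mp\tfrac\kappa2X\cdot(\psi\pm\kappa\eta).
\end{equation*}
At least one of the two spinor fields $\psi\pm\kappa\eta$ is non-zero.
\end{proof}


\section{The Paneitz operator and metrics of positive $Q$-curvature}\label{Paneitz}

Theorem~\ref{Weighted} will be applied to a metric conformal to $h$ whose $Q$-curvature is prescribed up to a constant. The purpose of this section is to construct that metric and to show that its scalar curvature is positive. The arguments are those of \cite{GM} for $n\geq5$; see also \cite{HY1,Vetois}. We include them in order to have one statement for all dimensions.

Let us call the conformal class $[h]$ {\it $Q$-positive} if it contains a metric with $J>0$ and $Q>0$. In the following two lemmas, $h_0$ is such a metric, with curvatures $J_0$ and $Q_0$, and all operators refer to $h_0$.

\begin{lem}\label{Continuity}
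Let $I\subset\R$ be an interval containing $0$. Let $h_t=e^{2\sigma_t}h_0$ for $t\in I$, where $\sigma_0=0$ and $t\mapsto\sigma_t\in\mathcal C^4(M)$ is continuous. If $Q(h_t)>0$ for all $t\in I$, then $J(h_t)>0$ for all $t\in I$.
\end{lem}
\begin{proof}
Otherwise $\min J(h_t)=0$ for some $t\in I$. At a point where this minimum is attained, \eqref{eq:Q} gives $Q(h_t)\leq0$.
\end{proof}

\begin{lem}\label{MaxPrinciple}
Let $n\neq4$, and let $w\in\mathcal C^4(M)$ satisfy $\frac2{n-4}P_4w\geq0$. Then $w>0$ or $w\equiv0$.
\end{lem}
\begin{proof}
Put $w_t:=1-t+tw$, and suppose that $w$ is not everywhere positive. Let $t_0\in(0,1]$ be the first value of $t$ with $\min w_t=0$. For $0\leq t<t_0$ we have $\frac2{n-4}P_4w_t\geq(1-t)Q_0>0$. By \eqref{eq:QTrafo} and Lemma~\ref{Continuity}, the metric $w_t^{4/(n-4)}h_0$ has positive scalar curvature. Equivalently, $U_t:=w_t^{(n-2)/(n-4)}$ satisfies
\begin{equation*}
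  -\Delta U_t+\tfrac{n-2}2J_0U_t>0 .
\end{equation*}
The weak Harnack inequality \cite[Theorem~8.18]{GT}, applied on a finite chain of balls, gives $\|U_t\|_{L^r}\leq C\min U_t$ for $1\leq r<\frac n{n-2}$. The constant $C$ does not depend on $t$.

If $n\geq5$, we let $t\to t_0$ and find $w_{t_0}\equiv0$. If $n=3$, the choice $r=2$ gives
\begin{equation*}
  \int w_t^{-2}\leq C^2(\max w_t)^{-2}.
\end{equation*}
The non-negative $\mathcal C^2$-function $w_{t_0}$ vanishes to second order at some point, so that $\int w_{t_0}^{-2}=\infty$. By Fatou's lemma $\max w_t\to0$ as $t\to t_0$, and again $w_{t_0}\equiv0$.

In both cases $w$ is a non-positive constant. Then $0\leq\frac2{n-4}P_4w=wQ_0$ implies $w\equiv0$.
\end{proof}

\begin{prop}\label{Gauge}
Let $[h]$ be $Q$-positive. Then there are a constant $q>0$ and a function $\sigma\in\mathcal C^\infty(M)$ such that $\widehat h=e^{2\sigma}h$ satisfies
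\begin{equation}\label{eq:Gauge}
  \widehat J>0,\qquad \widehat Q=q\,e^{-4\sigma}.
\end{equation}
\end{prop}
\begin{proof}
Write $h=f^2h_0$ with $f>0$ and $h_0$ as above. We look for $\widehat h=e^{2\omega}h_0$ with $\widehat J>0$ and $\widehat Qe^{4\omega}=qf^4$. Then $\sigma:=\omega-\log f$ satisfies \eqref{eq:Gauge}.

Let $n\neq4$. By Lemma~\ref{MaxPrinciple} applied to $\pm w$, the kernel of $P_4$ is trivial. So $P_4$ is invertible, and
\begin{equation*}
  w\longmapsto\tfrac{n-4}2P_4^{-1}(f^4w)
\end{equation*}
is a compact operator on the H\"older space $\mathcal C^{0,1/2}(M)$. By the same lemma, it maps non-negative non-zero functions to positive ones. The Krein--Rutman theorem provides $q>0$ and $w>0$ with $\frac2{n-4}P_4w=qf^4w$. The function $w$ is smooth by elliptic regularity. By \eqref{eq:QTrafo}, $\widehat h:=w^{4/(n-4)}h_0$ has the required $Q$-curvature. The metrics $(1-t+tw)^{4/(n-4)}h_0$, $0\leq t\leq1$, all have $Q>0$. Hence $\widehat J>0$ by Lemma~\ref{Continuity}.

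Let $n=4$. If $P_4\omega=0$, then $e^{2t\omega}h_0$ has $Q>0$ for all $t\in\R$. By Lemma~\ref{Continuity} its scalar curvature is positive, which means that
\begin{equation*}
  J_0-t\Delta\omega-t^2|\grad\omega|^2>0\quad\text{for all }t\in\R .
\end{equation*}
Thus $\omega$ is constant, and $\ker P_4$ consists of the constants. With $q:=\int Q_0/\int f^4>0$, we can therefore solve $P_4\omega+Q_0=qf^4$. The metrics $e^{2t\omega}h_0$, $0\leq t\leq1$, all have $Q>0$, and Lemma~\ref{Continuity} applies again.
\end{proof}

We now return to the metric $h$ and identify the constant $q=q(h)$. If $n=4$, integration of \eqref{eq:QTrafo} shows that
\begin{equation}\label{eq:q4}
  q=\frac1{\Vol(M,h)}\int Q .
\end{equation}
If $n\neq4$, then $w=e^{\frac{n-4}2\sigma}$ satisfies
\begin{equation}\label{eq:qn}
  P_4w=\tfrac{n-4}2\,q\,w,\qquad w>0 .
\end{equation}
Two positive functions cannot be orthogonal. So $\frac{n-4}2q$ is the only eigenvalue of $P_4$ with a positive eigenfunction, and we call it the {\it principal eigenvalue}. Integration of \eqref{eq:qn} gives $\int Qw=q\int w$. Consequently, in every dimension,
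\begin{equation}\label{eq:minQ}
  \min Q\leq q\leq\max Q .
\end{equation}


\section{The Hijazi inequality for the conformal third power}\label{Eigenvalues}

We can now combine the two preceding sections. The argument needs only a pointwise bound on $\DD_3\psi$ rather than an eigenvalue equation, and we state it in that generality.

Let $[h]$ be $Q$-positive, and let $\psi\not\equiv0$ satisfy
\begin{equation}\label{eq:Pointwise}
  |\DD_3\psi|\leq|\lambda|\,|\psi|
\end{equation}
for a constant $\lambda\in\R$. Take $\widehat h=e^{2\sigma}h$ from Proposition~\ref{Gauge}, and put $\varphi:=e^{\frac{3-n}2\sigma}\widehat\psi$. By \eqref{eq:Cov}, we have $|\widehat\DD_3\varphi|\leq|\lambda|e^{-3\sigma}|\varphi|$. The second condition in \eqref{eq:Gauge} turns this into
\begin{equation*}
  \frac{|\widehat\DD_3\varphi|^2}{\widehat Q}\leq\lambda^2q^{-1}e^{-2\sigma}|\varphi|^2
  =\lambda^2q^{-3/2}\sqrt{\widehat Q}\,|\varphi|^2 .
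\end{equation*}
Since $\widehat J>0$ and $\widehat Q>0$, Theorem~\ref{Weighted} applies to $\widehat h$ and $\varphi$. Integrating with respect to $\widehat h$, we obtain
\begin{equation*}
  \sqrt{c_n}\int\sqrt{\widehat Q}\,|\varphi|^2
  \leq\int\frac{|\widehat\DD_3\varphi|^2}{\widehat Q}
  \leq\lambda^2q^{-3/2}\int\sqrt{\widehat Q}\,|\varphi|^2 .
\end{equation*}
Hence $\lambda^4\geq c_nq^3$.

Suppose that $\lambda^4=c_nq^3$. Then $\varphi$ gives equality in Theorem~\ref{Weighted}. So $\widehat h$ is Einstein and admits a real Killing spinor. In particular $\widehat Q$ is constant, and by \eqref{eq:Gauge} so is $\sigma$. Conditions \eqref{eq:Gauge} are unaffected by adding a constant to $\sigma$, so we may take $\sigma=0$. If moreover $\DD_3\psi=\lambda\psi$, then \eqref{eq:Equality} gives $\eta=\lambda Q^{-1}\psi$ and
\begin{equation*}
  \nabla_X\psi=-\frac{\lambda J}{nQ}\,X\cdot\psi .
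\end{equation*}
Thus $\psi$ is a real Killing spinor.

Conversely, let $\psi$ be a real Killing spinor. By \eqref{eq:Einstein} and \eqref{eq:minQ}, it is an eigenspinor with $\lambda=\pm c_n\kappa^3$, and $q=c_n\kappa^4$. Hence $\lambda^4=c_nq^3$. We have proved our main result.

\begin{theorem}\label{Main}
Let $(M,h)$ be a closed connected Riemannian {\it Spin}-manifold of dimension $n\geq3$. Assume that $[h]$ contains a metric of positive scalar curvature and positive $Q$-curvature, and let $q>0$ be given by \eqref{eq:q4} or \eqref{eq:qn}.
\begin{enumerate}
\item Every eigenvalue $\lambda$ of $\DD_3$ satisfies
\begin{equation}\label{eq:Main}
  \lambda^4\geq\frac{n(n^2-4)}8\,q^3 .
\end{equation}
Equality holds if and only if the eigenspinors for $\lambda$ are real Killing spinors.
\item Inequality \eqref{eq:Main} holds more generally whenever some $\psi\not\equiv0$ satisfies \eqref{eq:Pointwise}. Equality then implies that $h$ is Einstein and admits a real Killing spinor.
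\end{enumerate}
\end{theorem}

In view of \eqref{eq:minQ}, the theorem contains the analogue of Friedrich's inequality.

\begin{cor}\label{FriedrichCor}
If $h$ has positive scalar curvature and positive $Q$-curvature, then every eigenvalue of $\DD_3$ satisfies
\begin{equation*}
  \lambda^4\geq\frac{n(n^2-4)}8\,(\min Q)^3,
\end{equation*}
with equality if and only if the eigenspinors are real Killing spinors.
\end{cor}

For $n\geq5$, let $\mu_1(P_4)$ be the lowest eigenvalue of the Paneitz operator. Gursky, Hang and Lin \cite{GHL} proved that, for $n\geq6$, a conformal class with positive Yamabe invariant and $\mu_1(P_4)>0$ is $Q$-positive. This leads to a statement of exactly Hijazi's form.

\begin{cor}\label{HijaziCor}
Let $n\geq6$ and let $[h]$ have positive Yamabe invariant, or let $n=5$ and let $[h]$ be $Q$-positive. Then every eigenvalue of $\DD_3$ satisfies
\begin{equation*}
  \lambda^4\geq\frac{n(n^2-4)}{(n-4)^3}\,\mu_1(P_4)^3 .
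\end{equation*}
\end{cor}
\begin{proof}
There is nothing to prove if $\mu_1(P_4)\leq0$. Otherwise $[h]$ is $Q$-positive, and $\frac{n-4}2q\geq\mu_1(P_4)$ by \eqref{eq:qn}.
\end{proof}


\section{Application: Conformal invariants, four-manifolds, and Einstein manifolds}\label{Applications}

For $n\geq4$, the right-hand side of \eqref{eq:Main} can be bounded by the volume and a conformal invariant. We set
\begin{equation*}
  \Y:=\int Q\quad(n=4),\qquad
  \Y:=\frac2{n-4}\inf_{w\not\equiv0}\frac{\int wP_4w}{\|w\|^2_{L^{2n/(n-4)}}}\quad(n\geq5).
\end{equation*}
This number depends only on $[h]$.

\begin{theorem}\label{Conformal}
Let $n\geq4$, let $[h]$ be $Q$-positive with $\Y>0$, and put $\Lambda:=(c_n\Y^3)^{1/4}$.
\begin{enumerate}
\item Every eigenvalue of $\DD_3$ satisfies $|\lambda|\Vol(M,h)^{3/n}\geq\Lambda$. If equality holds, then the eigenspinors are real Killing spinors.
\item If $V\geq0$ is continuous and some $\psi\not\equiv0$ satisfies $|\DD_3\psi|\leq V|\psi|$, then $\|V\|_{L^{n/3}}\geq\Lambda$.
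\item Every spinor field $\psi$ satisfies the Sobolev inequality
\begin{equation*}
  \Lambda\,\Big|\int\langle\DD_3\psi,\psi\rangle\Big|\leq\|\DD_3\psi\|^2_{L^{2n/(n+3)}} .
\end{equation*}
\end{enumerate}
\end{theorem}
\begin{proof}
We have $q\Vol(M,h)^{4/n}\geq\Y$. For $n=4$ this is \eqref{eq:q4}. For $n\geq5$ it follows from \eqref{eq:qn} and H\"older's inequality
\begin{equation*}
  \int w^2\leq\Vol(M,h)^{4/n}\|w\|^2_{L^{2n/(n-4)}} .
\end{equation*}
Theorem~\ref{Main} now gives (1). It also gives the same lower bound under the assumption \eqref{eq:Pointwise}, for every metric in $[h]$.

For (2), we may approximate $V$ uniformly from above and assume that it is smooth and positive. The metric $V^{2/3}h$ has volume $\int V^{n/3}$. By \eqref{eq:Cov}, it carries a non-zero spinor field satisfying \eqref{eq:Pointwise} with $\lambda=1$.

For (3), let $\widehat h=f^2h$ with $f>0$ smooth, and let $\varphi=f^{\frac{3-n}2}\widehat\psi$. By (1) and the spectral theorem,
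\begin{equation*}
  \Lambda\,\big|(\widehat\DD_3\varphi,\varphi)_{L^2(\widehat h)}\big|
  \leq\Vol(M,\widehat h)^{3/n}\,\|\widehat\DD_3\varphi\|^2_{L^2(\widehat h)} .
\end{equation*}
In terms of $h$, this reads
\begin{equation*}
  \Lambda\,\Big|\int\langle\DD_3\psi,\psi\rangle\Big|\leq\Big(\int f^n\Big)^{3/n}\int f^{-3}|\DD_3\psi|^2 .
\end{equation*}
We choose $f=(|\DD_3\psi|^2+\varepsilon)^{1/(n+3)}$ and let $\varepsilon\to0$.
\end{proof}

In dimension four, the Gauss--Bonnet formula states that
\begin{equation*}
  \Y=8\pi^2\chi(M)-\tfrac14\int|W|^2,
\end{equation*}
where $W$ is the Weyl tensor and $|W|^2=\sum W_{ijkl}^2$. Chang, Gursky and Yang proved that a conformal class with positive Yamabe invariant and $\int Q>0$ contains a metric with $J>0$ and $Q>0$. This is the case $\delta=\frac23$ of the existence theorem for their regularized equation, cf.~\cite[Section~4]{CGY}.

\begin{theorem}\label{Four}
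Let $(M,h)$ be a closed connected {\it Spin}-manifold of dimension four with positive Yamabe invariant. Then every eigenvalue of $\DD_3$ satisfies
\begin{equation*}
  \lambda^4\Vol(M,h)^3\geq6\Big(8\pi^2\chi(M)-\tfrac14\int|W|^2\Big)^3 .
\end{equation*}
If the right-hand side is positive, then equality holds for some eigenvalue if and only if $(M,h)$ is a round sphere.
\end{theorem}
\begin{proof}
We may assume $\Y>0$. Then $[h]$ is $Q$-positive, and the inequality is \eqref{eq:Main} with $c_4=6$ and $q=\Y/\Vol(M,h)$. The round sphere is the only closed four-dimensional {\it Spin}-manifold with a real Killing spinor, cf.~\cite{Baer2}.
\end{proof}

We finally turn to the setting of \cite{FKS}. An Einstein metric $h$ of positive scalar curvature has $J>0$ and $Q>0$. For $n\geq4$ it satisfies
\begin{equation}\label{eq:YEinstein}
  \Y=Q\Vol(M,h)^{4/n}.
\end{equation}
For $n=4$ this is the definition of $\Y$, and for round spheres it is Beckner's inequality \cite{Beckner}. In the remaining cases it is a known consequence of two theorems, cf.~\cite{Case}. First, $P_4$ is positive, and the infimum $\Y$ is attained by a smooth positive function \cite{HY2}. This function defines a conformal metric of constant $Q$-curvature. Second, every such metric is a constant multiple of $h$ unless $(M,h)$ is conformal to the round sphere \cite{Vetois}.

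\begin{theorem}\label{EinsteinClass}
Let $(M,h)$ be a closed connected {\it Spin}-manifold of dimension $n\geq4$ with $Ric=(n-1)h$. Let $\widehat h$ be any metric conformal to $h$. Then every eigenvalue $\lambda$ of $\widehat\DD_3$ satisfies
\begin{equation*}
  |\lambda|\Vol(M,\widehat h)^{3/n}\geq\big(\tfrac n2-1\big)\tfrac n2\big(\tfrac n2+1\big)\Vol(M,h)^{3/n}.
\end{equation*}
Equality holds if and only if the eigenspinors are real Killing spinors for $\widehat h$.
\end{theorem}
\begin{proof}
By \eqref{eq:Einstein} and \eqref{eq:YEinstein}, we have $\Lambda=c_n\Vol(M,h)^{3/n}$. The inequality and the necessity of the condition follow from Theorem~\ref{Conformal}. If the eigenspinors are real Killing spinors, then $\widehat h$ is Einstein of positive scalar curvature. So \eqref{eq:YEinstein} holds for $\widehat h$ as well, and the equality case of Theorem~\ref{Main} completes the proof.
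\end{proof}

In particular, the infimum of $|\lambda|\Vol^{3/n}$ over the conformal class is attained at the Einstein metric whenever the latter has a real Killing spinor. This applies to simply connected Sasaki--Einstein manifolds of dimension at least five, to simply connected strictly nearly K\"ahler six-manifolds, and to nearly parallel $G_2$-manifolds, cf.~\cite{Baer2}. On all of these, the constants in Theorem~\ref{Conformal} are optimal. Indeed, a Killing spinor gives equality in each of its three parts, with $V$ constant in (2).

\begin{rem}
Two questions remain open. In dimension three, Theorem~\ref{Main} holds, but the passage from $q$ to the volume is not available, and we obtain no analogue of Theorem~\ref{Conformal}.

For $N\geq2$, Hijazi's inequality and \eqref{eq:Main} suggest a bound for $|\lambda(\DD_{2N+1})|^{2N+2}$ by the $(2N+1)$-th power of the principal eigenvalue of the GJMS operator of order $2N+2$, under suitable positivity assumptions. For Einstein metrics of positive scalar curvature and $2N+2<n$, this follows from the product formula of \cite{FKS} and Friedrich's inequality. We do not know whether it holds in general.
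\end{rem}

\vspace{0.5cm}

\end{document}
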